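\documentclass[oneside,12pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\maxid}{\mathfrak{m}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title{Total separable closure and partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Schr\"oer's theorem that the spectra of
two local rings on a separated, totally separably closed scheme intersect in
a local scheme. It consists of two applications of Hensel's Lemma, and works
on any integral normal separated scheme as soon as one of the two local rings
is henselian. The method also shows that every finite subset of a separated,
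totally separably closed scheme lies in an affine open set.
\end{abstract}

\maketitle
\tableofcontents

%===========================================================
\section*{Introduction}

A normal integral scheme $X$ with separably closed function field is called
\emph{totally separably closed}, or \emph{TSC} for short. The standard example
is the normalization of an integral scheme in a separable closure of its
function field. The local rings of such schemes are henselian, and their
topology is far from that of a variety. For instance, two distinct closed
points of the affine plane are joined by infinitely many irreducible curves,
but on the total separable closure of the plane they are joined by at most one.

This phenomenon was discovered by Artin in his work on \v{C}ech cohomology for
the \'etale topology. He proved that if $X$ is affine, and normal with
algebraically closed function field, then the set
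$$
\Spec(\O_{X,u})\cap\Spec(\O_{X,v})
$$
of common generizations of two points is the spectrum of a local ring
(\cite{Artin 1971}, Corollary 1.8). Schr\"oer replaced affineness by
separatedness, first for total separable closures of schemes of finite type
over a field (\cite{Schroeer 2017a}, Theorem 12.1) and then in general
(\cite{Schroeer 2017b}, Theorem 2.1). From this he deduced that \v{C}ech
cohomology computes Nisnevich cohomology on quasicompact separated schemes.
The purpose of this note is to give a direct proof of his theorem, under a
weaker hypothesis:

\begin{maintheorem}{\bf (See Theorem \ref{local})}
Let $u,v$ be points of an integral normal separated scheme $X$. If $\O_{X,u}$
is henselian, and in particular if $X$ is TSC, then
$\Spec(\O_{X,u})\cap\Spec(\O_{X,v})$ is a local scheme.
\end{maintheorem}

The difficulty is that $u$ and $v$ are not known to lie in a common affine open
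set, so there is no evident supply of functions that are regular at both. The
argument in \cite{Schroeer 2017b} reduces to proper schemes over $\ZZ$ by
noetherian approximation and Nagata compactification. It then uses Chow's
Lemma, further blowing-ups and the contraction of a divisor to reach a
situation covered by Artin's theorem, and it also relies on the earlier result
over fields. I know of no other treatment of the general case.

Here we write the missing functions down. Separatedness gives a relation
$1=\sum a_ib_i$, where the $a_i$ are regular and vanish at $u$, and the $b_i$
are regular and vanish at $v$. For large $n$, solve $t_i-t_i^n=a_i$ in the
maximal ideal of $\O_{X,u}$. Then $t_i$ is a unit multiple of $a_i$ at $u$,
while its poles near $v$ are, roughly speaking, $n$ times smaller. As a result,
in the \emph{partition of unity}
$$
1=\Bigl(-\sum t_i^nb_i\Bigr)+\sum t_ib_i
$$
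the first summand is regular and vanishes at $u$, and the second is regular and
vanishes at $v$. One quadratic equation then finishes the proof.

This last step is an adaptation of the argument by which Hochster and Huneke
(\cite{Hochster; Huneke 1992}, 9.2) reproved Artin's result that a sum of two
prime ideals in an absolutely integrally closed domain is prime or the unit
ideal. Datta \cite{Datta 2012} based an elementary account of the affine case on
their argument. The new ingredient is the partition of unity. No result of the
papers just mentioned is used below, not even the affine case.

The partition of unity also explains why Artin's theorem extends. A scheme has
the \emph{AF property} if each of its finite subsets lies in an affine open
set. I have not found the following statement in the literature:

\begin{maintheorem}{\bf (See Theorem \ref{af})}
Every separated TSC scheme has the AF property.
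\end{maintheorem}

The partition of unity is constructed in Section \ref{Partitions}, and the main
theorem is proved in Section \ref{TSC}. Section \ref{Affine}, which is not
needed for the main theorem, treats the AF property.

%===========================================================
\section{Partitions of unity at henselian points}
\label{Partitions}

A local ring $A$ with maximal ideal $\maxid_A$ is \emph{henselian} if simple
roots of monic polynomials lift from the residue field to $A$. After a
translation of the variable, this reads:
\begin{itemize}
\item[(H)] Every monic $f\in A[T]$ with $f(0)\in\maxid_A$ and
$f'(0)\notin\maxid_A$ has a root in $\maxid_A$.
\end{itemize}

Let $X$ be an integral normal separated scheme with function field $F$. We view
its local rings, and its rings of sections over non-empty open sets, as
subrings of $F$. They are integrally closed in $F$. Fix two non-empty affine
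open sets $U=\Spec(R)$ and $V=\Spec(S)$, put $W=U\cap V$, and let
$$
I\subset R\quadand J\subset S
$$
be the radical ideals of the closed sets $U\smallsetminus W\subset U$ and
$V\smallsetminus W\subset V$.

\begin{lemma}
\label{ideals}
\begin{enumerate}
\item[(i)] If $a\in I$, $b\in J$ and $g\in\O_X(W)$, then $a^ng\in I$ and
$b^ng\in J$ for all $n\gg0$.
\item[(ii)] There are finitely many $a_i\in I$ and $b_i\in J$ with
$\sum a_ib_i=1$.
\end{enumerate}
\end{lemma}

\proof
(i) We may assume $a\neq 0$. The principal open set of $a$ in $U$ is contained
in $W$, so $g\in R[1/a]$. Hence $a^mg\in R$ for some $m$, and $a^ng\in I$ for
$n>m$. The same reasoning applies to $b$.

(ii) Since $X$ is separated, $W\to U\times_{\ZZ}V$ is a closed embedding. Thus
$W$ is affine, and every element of $\O_X(W)$ is a sum of products $rs$ with
$r\in R$ and $s\in S$. Neither $I$ nor $J$ has a zero on $W$, so each generates
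the unit ideal of $\O_X(W)$, and so does their product. Therefore $1$ is a sum
of terms $(ar)(bs)$ with $a\in I$, $r\in R$, $b\in J$ and $s\in S$.
\qed

\medskip
At a henselian point, this sum of products can be turned into a plain sum:

\begin{proposition}
\label{partition}
Let $u\in U\smallsetminus V$, and suppose that $A=\O_{X,u}$ is henselian. Then
there are $x\in IA$ and $y\in J$ with $x+y=1$.
\end{proposition}

\proof
Using Lemma \ref{ideals}, write $1=\sum a_ib_i$ with $a_i\in I$ and $b_i\in J$,
and choose $n\geq 2$ such that
$$
a_i^nb_i\in I\quadand a_ib_i^n\in J
$$
for all $i$. We have $I\subset\maxid_A$, because $u\notin W$. So (H), applied
to $T^n-T+a_i$, gives $t_i\in\maxid_A$ with $a_i=t_i-t_i^n$. Set
$$
x=-\sum t_i^nb_i\quadand y=\sum t_ib_i.
$$
Then $x+y=\sum a_ib_i=1$.

Since $1-t_i^{n-1}$ is a unit in $A$, we have $t_i\in a_iA$. Hence
$t_i^nb_i\in a_i^nb_iA\subset IA$, which shows $x\in IA$.

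Multiplying $t_i^n=t_i-a_i$ by $b_i^n$, we see that $y_i=t_ib_i$ satisfies
$$
y_i^n=b_i^{n-1}y_i-a_ib_i^n.
$$
Both coefficients $b_i^{n-1}$ and $a_ib_i^n$ lie in $J\subset S$. So $y_i\in F$
is integral over $S$, and thus belongs to $S$. The same equation now gives
$y_i^n\in J$. As $J$ is radical, we get $y_i\in J$, and hence $y\in J$.
\qed

%===========================================================
\section{Totally separably closed schemes}
\label{TSC}

The following fact is well known (compare \cite{Schroeer 2017a}, Section 2). We
include the short proof.

\begin{lemma}
\label{henselian}
A normal local domain $A$ whose field of fractions $F$ is separably closed is
henselian.
\end{lemma}

\proof
Let $f$ be as in (H). The coefficients of its monic irreducible factors in
$F[T]$ are integral over $A$, hence lie in $A$. As $f(0)\in\maxid_A$, one such
factor $g$ has $g(0)\in\maxid_A$. Write $f=gh$. Then $f'(0)\equiv g'(0)h(0)$
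modulo $\maxid_A$, so $g'\neq0$. The irreducible polynomial $g$ is therefore
separable, hence linear, and its root $-g(0)$ lies in $\maxid_A$.
\qed

\medskip
We can now prove the main result.

\begin{theorem}
\label{local}
Let $X$ be an integral normal separated scheme, and let $u,v\in X$. If
$\O_{X,u}$ is henselian, then $\Spec(\O_{X,u})\cap\Spec(\O_{X,v})$ is the
spectrum of a local ring. In particular, if $X$ is totally separably closed,
this holds for all $u,v\in X$.
\end{theorem}

\proof
The second assertion follows from the first by Lemma \ref{henselian}. Put
$A=\O_{X,u}$ and $B=\O_{X,v}$. If one of the two points is a generization of
the other, the intersection is $\Spec(A)$ or $\Spec(B)$. So we may assume that
each point has a neighborhood not containing the other.

The intersection is the inverse limit of the affine schemes $U\cap V$, where
$U$ and $V$ run through the affine open neighborhoods of $u$ and $v$ with
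$v\notin U$ and $u\notin V$. It is therefore the spectrum of the filtered union
$$
C=\bigcup\O_X(U\cap V)\subset F,
$$
a non-zero ring containing $A$ and $B$. Given $c\in C$, we have to show that
$c$ or $1-c$ is a unit in $C$.

Choose $U$ and $V$ as above with $c\in\O_X(U\cap V)$, and let $x\in IA$ and
$y\in J$ be as in Proposition \ref{partition}. Then $x\in\maxid_A$ and
$y\in\maxid_B$, so $x=1-y$ is a unit in $B$ and $y=1-x$ is a unit in $A$. By
Lemma \ref{ideals} (i), the radical of the ideal
$\{a\in A\mid ac\in\maxid_A\}$ contains $I$, and hence $x$. So for $N\gg0$ we
have $x^Nc\in\maxid_A$ and, by the same lemma, $y^Nc\in B$. The powers $p=x^N$
and $q=y^N$ thus satisfy
$$
p\in\maxid_A\cap B^\times,\qquad q\in A^\times\cap\maxid_B,\qquad
cpq\in\maxid_A\cap B.
$$

By (H), the polynomial $T^2-(p+q)T+cpq$ has a root $z\in\maxid_A$. Its
coefficients also lie in the normal ring $B$, so $z\in B$. The equation for $z$
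can be written in two ways:
$$
z\cdot(p+q-z)=c\,pq\quadand (p-z)\cdot(q-z)=(1-c)\,pq.
$$
The second factors $p+q-z$ and $q-z$ are units in $A$. The first factors $z$
and $p-z$ lie in the local ring $B$ and add up to the unit $p$, so one of them
is a unit in $B$. Hence $cpq$ or $(1-c)pq$ is a unit in $C$, and therefore so
is $c$ or $1-c$.
\qed

\medskip
In Lemma \ref{ideals} (ii) we used that the diagonal of $X$ is a closed
embedding. The question whether an affine diagonal would suffice is raised at
the end of Section 2 in \cite{Schroeer 2017b}. It does not. Let $k$ be a field,
and $A$ be the local ring of the total separable closure of $\Spec(k[s,t])$ at
a point over the origin. Gluing two copies of $\Spec(A)$ along $\Spec(A[1/s])$
gives a TSC scheme with affine diagonal, in which the local schemes at the two
closed points intersect in $\Spec(A[1/s])$. By Going-Down, $A$ has prime ideals
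lying over $(t)$ and $(s-t)$, and these do not contain $s$. So neither $t/s$
nor $1-t/s$ is a unit in $A[1/s]$, and this ring is not local.

%===========================================================
\section{Application to affine neighborhoods}
\label{Affine}

We use two standard facts. First, if a morphism $Y\to Z$ to an affine scheme
has quasiaffine preimages over the members of some affine open covering of $Z$,
then $Y$ is quasiaffine (\cite{EGA II}, Section 5.1). Second, quasiaffine
schemes have the AF property (\cite{EGA II}, Corollary 4.5.4).

\begin{proposition}
\label{quasiaffine}
Let $X$ be an integral normal separated scheme, $V\subset X$ an affine open
set, and $u\in X$ a point with henselian local ring. Then $V\cup\{u\}$ is
contained in a quasiaffine open subset of $X$.
\end{proposition}

\proof
We may assume that $V$ is non-empty and $u\notin V$. Choose an affine open
neighborhood $U=\Spec(R)$ of $u$, and take $x,y$ as in Proposition
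\ref{partition}. Write $x=a/f$, where $a\in I$ and $f\in R$ does not vanish at
$u$. Set $U'=\Spec(R[1/f])$ and $Y=U'\cup V$. Then $x$ and $y=1-x$ are regular
on both $U'$ and $V$, hence on $Y$. Moreover, $x$ vanishes on
$U'\smallsetminus V$, and $y$ vanishes on $V\smallsetminus U$. Their
non-vanishing loci are therefore
$$
Y_x=V_x\quadand Y_y=U'_y\cup V_y\subset U.
$$
The first is affine, and the second is a quasicompact open subset of an affine
scheme. They are the preimages of the principal open sets of $T$ and $1-T$
under the morphism $Y\to\Spec(\ZZ[T])$ given by $x$. Hence $Y$ is quasiaffine.
\qed

\begin{theorem}
\label{af}
Let $X$ be an integral separated scheme that is totally separably closed. Then
any points $u_1,\ldots,u_r\in X$ have a common affine open neighborhood.
\end{theorem}

\proof
We use induction on $r$, the case $r=1$ being clear. Let $V$ be an affine open
set containing $u_1,\ldots,u_{r-1}$. By Lemma \ref{henselian} and Proposition
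\ref{quasiaffine}, the set $V\cup\{u_r\}$ lies in a quasiaffine open subscheme
of $X$, and the latter has the AF property.
\qed

%===========================================================
\end{document}
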